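\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Symmetric Algebraic Shifting and Intersecting Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combinatorial shifting and exterior algebraic shifting send intersecting families to intersecting families. We show that symmetric algebraic shifting does not. For every $k\geq 11$ we construct an intersecting family of $k$-sets whose symmetric shift contains two disjoint sets. Moreover, for every $t$ there is a $t$-intersecting family whose symmetric shift contains two disjoint sets. The proof relates generic initial ideals to an interpolation problem for two star configurations of points. We also prove that symmetric shifting preserves intersecting families of $k$-sets when $k\leq 3$.
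\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the effect of symmetric algebraic shifting on the intersection properties of a family of sets.

Write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,a+1,\dots,b\}$. A family $\cF$ of subsets of $[n]$ is \emph{$k$-uniform} if all its members have $k$ elements. It is \emph{$t$-intersecting} if $|F\cap G|\geq t$ for all $F,G\in\cF$, and \emph{intersecting} if this holds with $t=1$. It is \emph{shifted} if $(F\setminus\{j\})\cup\{i\}\in\cF$ whenever $F\in\cF$, $j\in F$, $i\notin F$ and $i<j$.

A shifting operation replaces a uniform family by a shifted family of the same size. The first such operation, combinatorial shifting, was introduced by Erd\H{o}s, Ko and Rado \cite{EKR} in order to study intersecting families. Kalai later defined two algebraic versions (see \cite{K1,K2}). Exterior shifting comes from generic initial ideals in an exterior algebra. Symmetric shifting, which we denote by $\cF\mapsto\cF^s$, comes from generic initial ideals in a polynomial ring over a field of characteristic $0$. These two operations are different, but they share most of their basic properties (see \cite{AHH,K2} and \cite[Chapter 11]{HH}).

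Kalai proved that exterior shifting, like combinatorial shifting, preserves $t$-intersecting families \cite[\S 6]{K2}. This is the basis of Woodroofe's Erd\H{o}s--Ko--Rado theorems for simplicial complexes \cite{Wo}. For $t=1$ the reason is that two sets meet exactly when the product of the corresponding exterior monomials is zero. That argument is not available in a polynomial ring. The question whether symmetric shifting preserves intersecting families goes back to Kalai's survey \cite{K2} and, as far as we know, has remained open.

We show that the answer is negative, and that no fixed lower bound on the size of the intersections repairs it.

\begin{Theorem}\label{main}
For every $t\geq 1$ there is an integer $k_t$ with the following property. For each $k\geq k_t$ there exists a $t$-intersecting $k$-uniform family $\cF$ on $[2k]$ such that $\cF^s$ contains two disjoint sets. One can take $k_1=11$.
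\end{Theorem}

Some lower bound on $k$ is needed. In Proposition \ref{three} we prove that $\cF^s$ is intersecting whenever $\cF$ is intersecting and $k\leq 3$. We do not decide the cases $4\leq k\leq 10$.

The closest earlier work that we know belongs to rigidity theory. Bolker and Roth \cite{BR} constructed stresses of complete bipartite frameworks as products of dependencies of the two sides. In particular, $K_{6,6}$ is dependent in the generic $4$-dimensional rigidity matroid. Whiteley \cite{Wh} observed that this graph is independent in the corresponding cofactor matroid. One of our two disjoint sets comes from a hypergraph version of the product construction of Bolker and Roth. The other comes from an interpolation theorem in $\PP^{2t}$, whose smallest case is a dual form of Whiteley's observation. Our proofs do not use results from rigidity theory.

The paper has four sections. In \S 1, we recall symmetric shifting and give criteria for a set to lie in $\cF^s$. In \S 2, we prove the interpolation theorem. In \S 3, we construct the families of Theorem \ref{main}. In \S 4, we treat families of sets with at most three elements.

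\section{Faces of the Symmetric Shifted Complex}

This section collects the facts about generic initial ideals that we need.

Let $K$ be a field of characteristic $0$ and $S=K[x_1,\dots,x_n]$. We use the reverse lexicographic order induced by
$$x_n>x_{n-1}>\cdots>x_1,$$
so that families are shifted towards small vertices. For a graded ideal $I\subset S$, let $\Gin(I)=\init(gI)$, where $g\in\GL_n(K)$ is general. This ideal is strongly stable: if a monomial $u\in\Gin(I)$ is divisible by $x_j$, then $x_iu/x_j\in\Gin(I)$ for all $i\geq j$.

We will use the following property of the order. Let $f$ be a form, and let $\bar f$ be obtained from $f$ by setting $x_1=\cdots=x_{j-1}=0$. If $\bar f\neq0$, then $\init(f)=\init(\bar f)$. If in addition $x_j^d$ divides $\init(\bar f)$, then $x_j^d$ divides $\bar f$.

For $F=\{a_1<\cdots<a_k\}\subset[n]$, set
$$u_F=x_{a_1+k-1}\,x_{a_2+k-2}\cdots x_{a_k}.$$
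The map $F\mapsto u_F$ is a bijection from the $k$-subsets of $[n]$ to the monomials of degree $k$ in $x_k,\dots,x_n$. Let $\Delta$ be a simplicial complex on $[n]$ with Stanley--Reisner ideal $I_\Delta$. Its \emph{symmetric shifted complex} is
$$\Delta^s=\{F\subset[n]: u_F\notin\Gin(I_\Delta)\}.$$
This is Kalai's definition \cite{K1,K2}. It agrees with that of \cite{AHH,HH} after the order of the vertices is reversed. Clearly $\Delta^s$ does not depend on the labelling of the vertices of $\Delta$, so it is defined for a complex on any set of $n$ elements. The following properties are standard (see \cite[\S 1]{AHH} or \cite[Chapter 11]{HH}).

\begin{itemize}
\item[(S1)] $\Delta^s$ is a shifted simplicial complex with the same $f$-vector as $\Delta$.
\item[(S2)] If $\Gamma\subset\Delta$, then $\Gamma^s\subset\Delta^s$.
\item[(S3)] If $\Delta$ is shifted, then $\Delta^s=\Delta$.
\item[(S4)] Every minimal monomial generator of $\Gin(I_\Delta)$ of degree $d$ lies in $K[x_d,\dots,x_n]$.
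\end{itemize}

For a $k$-uniform family $\cF$, let $\langle\cF\rangle$ be the simplicial complex generated by $\cF$. The \emph{symmetric shift} $\cF^s$ is the family of $k$-element faces of $\langle\cF\rangle^s$.

The first lemma records the known behaviour of shifting on shadows and cones (see \cite{K2}), and we include a proof for convenience. If $X$ is a set of new vertices, we write $X*\cF=\{X\cup F:F\in\cF\}$. We also write $F+p=\{a+p:a\in F\}$.

\begin{Lemma}\label{cone}
Let $\cF$ be a $k$-uniform family on $[n]$ and let $F\in\cF^s$.
\begin{itemize}
\item[(a)] Let $1\leq j\leq k$, and let $\cG$ be the family of all $j$-subsets of members of $\cF$. Then every $j$-subset of $F$ belongs to $\cG^s$.
\item[(b)] If $X$ is a set of $p$ new vertices, then $[p]\cup(F+p)\in(X*\cF)^s$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The ideals $I_{\langle\cF\rangle}$ and $I_{\langle\cG\rangle}$ agree in degree $j$, and hence so do their generic initial ideals. Thus $\cG^s$ is the family of $j$-element faces of $\langle\cF\rangle^s$, and the claim follows from (S1).

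(b) We may assume $p=1$. Call the new vertex $0$, and let $S'=S[x_0]$, with $x_0$ as the smallest variable. Set $I=I_{\langle\cF\rangle}$. The Stanley--Reisner ideal of the cone is $IS'$. For a general $g'\in\GL_{n+1}(K)$, setting $x_0=0$ turns $g'(IS')$ into $gI$ with $g\in\GL_n(K)$ general. Hence a monomial of $S$ lies in $\Gin(IS')$ if and only if it lies in $\Gin(I)$.

With the vertices numbered $0,\dots,n$, the monomial attached to $\{0\}\cup F$ is $x_ku_F$. Suppose that $x_ku_F=vw$, where $v$ is a minimal monomial generator of $\Gin(I)$. Since $u_F\notin\Gin(I)$, the variable $x_k$ divides $v$. Then $\deg v\leq k$ by (S4), so $w$ is divisible by some $x_i$, and $i\geq k$. The monomial $x_iv/x_k$ lies in $\Gin(I)$ and divides $u_F$. This is a contradiction.
\end{proof}

The next two lemmas detect intervals and complements of intervals in $\cF^s$.

\begin{Lemma}\label{interval}
Let $\cF$ be a $k$-uniform family on $[n]$, let $I=I_{\langle\cF\rangle}$, and let $k\leq j\leq n$. Suppose that
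$$\big(S/(I+(\theta_1,\dots,\theta_{j-1}))\big)_k\neq0$$
for all linear forms $\theta_1,\dots,\theta_{j-1}$. Then $[j-k+1,j]\in\cF^s$.
\end{Lemma}

\begin{proof}
The monomial attached to $[j-k+1,j]$ is $x_j^k$. Suppose that it lies in $\Gin(I)=\init(gI)$. By strong stability, so does every monomial of degree $k$ in $x_j,\dots,x_n$. Then the initial ideal of $gI+(x_1,\dots,x_{j-1})$ contains $S_k$, and hence so does the ideal itself. Applying $g^{-1}$ contradicts the hypothesis.
\end{proof}

\begin{Lemma}\label{cointerval}
Let $\cF$ be a $k$-uniform family on $[n]$, where $n=k+q$ and $q\geq1$, and let $0\leq d\leq k$. Let $H_1,\dots,H_n$ be general hyperplanes in $\PP^q$. For $F\in\cF$, let $p_F$ be the point $\bigcap_{i\notin F}H_i$. Suppose that no nonzero form of degree $k-d$ vanishes at all the points $p_F$. Then
$$[n]\setminus[d+1,d+q]\in\cF^s.$$
\end{Lemma}

\begin{proof}
Set $I=I_{\langle\cF\rangle}$ and let $g\in\GL_n(K)$ be general. A bar will denote the substitution $x_1=\cdots=x_{k-1}=0$. The forms $\overline{g(x_i)}$ are general linear forms in the $q+1$ variables $x_k,\dots,x_n$, so we may take them as the equations of the $H_i$. We may also assume that $x_k$ vanishes at none of the points $p_F$.

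The monomial attached to $[n]\setminus[d+1,d+q]$ is $u=x_k^dx_n^{k-d}$. Suppose that $u=\init(f)$ for a form $f\in gI$. Then $\bar f\neq0$ and $\init(\bar f)=u$. Hence $\bar f=x_k^dh$ for a nonzero form $h$ of degree $k-d$. For each $F\in\cF$ we have $I\subset(x_i:i\notin F)$, so $\bar f$ vanishes at $p_F$. Therefore $h$ vanishes at every $p_F$, contrary to the hypothesis.
\end{proof}

\section{Interpolation on Two Star Configurations}

In this section we verify the hypothesis of Lemma \ref{cointerval} for the point sets that occur in our construction.

Let $m>q\geq2$. For an arrangement $\cH$ of $m$ hyperplanes in $\PP^q$, let $Z(\cH)$ be the set of points cut out by $q$ linearly independent members of $\cH$. If any $q+1$ members of $\cH$ are linearly independent, then $Z(\cH)$ consists of $\binom mq$ points and is called a \emph{star configuration} (see \cite{GHM}).

We call the pair $(q,m)$ \emph{good} if no nonzero form of degree $m$ vanishes on $Z(\cH)\cup Z(\cH')$, where $\cH$ and $\cH'$ are two general arrangements of $m$ hyperplanes in $\PP^q$.

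The coordinates of the point cut out by $q$ independent hyperplanes are the signed maximal minors of their coefficient matrix. These minors all vanish when the hyperplanes are dependent. Hence, for a fixed space of forms, injectivity of the evaluation on $Z(\cH)$ is an open condition on $\cH$. In the same way, to prove that $(q,m)$ is good it suffices to find one suitable pair of arrangements.

We first recall a well-known property of a single star configuration.

\begin{Lemma}\label{star}
Let $Z\subset\PP^q$ be the star configuration of $m$ hyperplanes. Then evaluation at fixed representatives of the points of $Z$ is an isomorphism from the space of forms of degree $m-q$ to $K^Z$.
\end{Lemma}

\begin{proof}
Given a point of $Z$, take the product of the equations of the $m-q$ hyperplanes that miss it. This form is nonzero at the given point and vanishes at all other points of $Z$. So the evaluation is surjective, and both spaces have dimension $\binom mq$.
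\end{proof}

Next we replace one of the two configurations by a multiple point.

\begin{Lemma}\label{fat}
Let $y_1,\dots,y_{q-1},z$ be coordinates on an affine chart $U$ of $\PP^q$. Suppose that there is an arrangement $\cH$ of $m$ hyperplanes such that no nonzero polynomial $f$ with
$$\deg f\leq m\quad\mbox{and}\quad\deg_zf\leq q-1$$
vanishes on $Z(\cH)\cap U$. Then $(q,m)$ is good.
\end{Lemma}

\begin{proof}
Let $p$ be the point at infinity of the $z$-axis, and let $W$ be the space of forms of degree $m$ that vanish on $Z(\cH)$. A form of degree $m$ has multiplicity at least $m-q+1$ at $p$ exactly when its degree in $z$ is at most $q-1$. By hypothesis, no nonzero element of $W$ has this property.

Now choose another affine chart, with coordinates $w=(w_1,\dots,w_q)$ centered at $p$, and regard the elements of $W$ as polynomials in $w$. Let $Z'$ be a star configuration of $m$ hyperplanes that lies in this chart. By Lemma \ref{star}, for each polynomial $f$ there is a unique polynomial $\rho(f)$ of degree at most $m-q$ that agrees with $f$ on $Z'$. Write $f=\sum_if_i$ with $f_i$ homogeneous of degree $i$ in $w$. For $\varepsilon\in K\setminus\{0\}$, set
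$$\rho_\varepsilon(f)(w)=\sum_{i\leq m-q}f_i(w)+\sum_{i>m-q}\varepsilon^i\,\rho(f_i)(w/\varepsilon).$$
This is the unique polynomial of degree at most $m-q$ that agrees with $f$ on the star configuration $\varepsilon Z'$. So $\rho_\varepsilon(f)=0$ if and only if $f$ vanishes on $\varepsilon Z'$.

Since $\deg\rho(f_i)\leq m-q$, the second sum is a polynomial in $\varepsilon$ without constant term. Thus $\rho_\varepsilon$ depends polynomially on $\varepsilon$, and $\rho_0(f)=\sum_{i\leq m-q}f_i$. By the first paragraph, $\rho_0$ is injective on $W$. Hence $\rho_\varepsilon$ is injective on $W$ for some $\varepsilon\neq0$. For this $\varepsilon$, no nonzero form of degree $m$ vanishes on $Z(\cH)\cup\varepsilon Z'$.
\end{proof}

We can now prove the main result of this section.

\begin{Theorem}\label{good}
\begin{itemize}
\item[(a)] The pair $(2,6)$ is good.
\item[(b)] For each $q\geq2$, the pair $(q,m)$ is good for all sufficiently large $m$.
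\end{itemize}
\end{Theorem}

\begin{proof}
In both cases we apply Lemma \ref{fat}.

(a) Take the six lines $z=ay-a^2$, where $a=0,1,\dots,5$. They meet in the points $(y,z)=(a+b,ab)$ with $0\leq a<b\leq5$. Let $f$ vanish at these points, with $\deg f\leq6$ and $\deg_zf\leq1$.

Each of the vertical lines $y=3,4,5,6,7$ contains two distinct points of this set, namely those with
$$z\in\{0,2\},\quad\{0,3\},\quad\{0,4\},\quad\{5,8\},\quad\{10,12\},$$
respectively. Hence $f$ vanishes on these five lines, and
$$f=(y-3)(y-4)(y-5)(y-6)(y-7)\,h\quad\mbox{with }\deg h\leq1.$$
The polynomial $h$ vanishes at $(1,0)$, $(2,0)$ and $(8,15)$, which are not collinear. So $f=0$.

(b) Choose pairwise coprime integers $N_1,\dots,N_{q-1}\geq q$, and set $N=N_1\cdots N_{q-1}$. Consider the hyperplanes
\begin{align*}
z&=c &&(c\in\mathbb Z,\ 0\leq c<qN),\\
y_i+z&=c &&(1\leq i\leq q-1,\ c\in N_i\mathbb Z,\ 0\leq c<m+qN).
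\end{align*}
Their number is at most
$$qN+\sum_{i=1}^{q-1}\Big(\frac{m+qN}{N_i}+1\Big).$$
Since $\sum_i1/N_i<1$, this is at most $m$ when $m$ is large. Add arbitrary hyperplanes to obtain an arrangement $\cH$ with $m$ members.

Let $f$ vanish on the affine points of $Z(\cH)$, with $\deg f\leq m$ and $\deg_zf\leq q-1$. Fix $a=(a_1,\dots,a_{q-1})\in\{0,1,\dots,m\}^{q-1}$. By the Chinese remainder theorem there are exactly $q$ integers $c$ with $0\leq c<qN$ such that $N_i$ divides $a_i+c$ for all $i$. For each of them, the point $(a,c)$ is cut out by the $q$ independent hyperplanes $z=c$ and $y_i+z=a_i+c$, all of which belong to $\cH$. So the polynomial $f(a,z)$ has $q$ roots, and it must be zero.

It follows that the coefficient of each power of $z$ in $f$ vanishes on the grid $\{0,1,\dots,m\}^{q-1}$. These coefficients have degree at most $m$, and therefore $f=0$.
\end{proof}

\section{Intersecting Families with Non-intersecting Shifts}

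We prove Theorem \ref{main} in two steps. First we find two families, with members of different sizes, which meet each other but whose shifts do not. Then we combine them into one uniform family.

Throughout this section we fix $t\geq1$ and an integer $m\geq3t$ such that $(2t,m)$ is good. Such an $m$ exists by Theorem \ref{good}, and for $t=1$ we take $m=6$. Let $L$ and $R$ be disjoint sets with $m$ elements each. On $V=L\cup R$, define
\begin{align*}
\cA&=\big\{A\subset V:\ |A\cap L|=|A\cap R|=t\big\},\\
\cB&=\big\{V\setminus T:\ |T|=2t,\mbox{ and }T\subset L\mbox{ or }T\subset R\big\}.
\end{align*}
Thus $\cA$ is $2t$-uniform and $\cB$ is $(2m-2t)$-uniform. Set
$$A_0=[m-2t+1,m]\quad\mbox{and}\quad B_0=[2m]\setminus A_0.$$

\begin{Proposition}\label{pair}
The following hold.
\begin{itemize}
\item[(i)] $|A\cap B|\geq t$ for all $A\in\cA$ and $B\in\cB$;
\item[(ii)] $A_0\in\cA^s$;
\item[(iii)] $B_0\in\cB^s$.
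\end{itemize}
\end{Proposition}

\begin{proof}
(i) Every member of $\cB$ contains $L$ or $R$.

(ii) Identify $V$ with $[2m]$, and let $\theta_1,\dots,\theta_{m-1}$ be linear forms in $S=K[x_1,\dots,x_{2m}]$. Since $|L|=|R|=m$, these forms have a nonzero common zero $\alpha\in K^{2m}$ supported on $L$ and a nonzero common zero $\beta\in K^{2m}$ supported on $R$. Consider the surjective homomorphism of graded algebras
$$S\longrightarrow K[v,w]/(v^{t+1},w^{t+1}),\qquad x_i\longmapsto\alpha_iv+\beta_iw.$$
It kills every $\theta_i$. It also kills $I_{\langle\cA\rangle}$, which is generated by the squarefree monomials of degree $t+1$ supported on $L$ or on $R$. The target is nonzero in degree $2t$, since $v^tw^t\neq0$. Hence Lemma \ref{interval} applies with $k=2t$ and $j=m$.

(iii) We use Lemma \ref{cointerval} with $k=2m-2t$, $q=2t$ and $d=m-2t$, so that $k-d=m$. The points $p_B$ with $B\in\cB$ form the union of the star configurations of the general arrangements $\{H_i:i\in L\}$ and $\{H_i:i\in R\}$ in $\PP^{2t}$. Since $(2t,m)$ is good, no nonzero form of degree $m$ vanishes on this union. As $[d+1,d+q]=A_0$, we obtain $B_0\in\cB^s$.
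\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $k_t=2m-t$, so that $k_1=11$, and let $k\geq k_t$. Choose sets $X$ and $Y$, disjoint from each other and from $V$, with
$$|X|=k-2t\quad\mbox{and}\quad|Y|=k-2m+2t\geq t.$$
Put $r=|X|+|Y|=2k-2m$. The set $X\cup Y\cup V$ has $2k$ elements. On this set, define
\begin{align*}
\cF_1&=\big\{F:\ |F|=k,\ F\subset X\cup Y\cup A\mbox{ for some }A\in\cA\big\},\\
\cF_2&=\big\{G:\ |G|=k,\ Y\subset G\subset X\cup Y\cup B\mbox{ for some }B\in\cB\big\},
\end{align*}
and let $\cF=\cF_1\cup\cF_2$.

We first check that $\cF$ is $t$-intersecting. Any two members of $\cF_2$ contain $Y$, and $|Y|\geq t$. A member of $\cF_1$ has at least $k-2t=|X|$ elements in $X\cup Y$. So any two members of $\cF_1$ have at least $|X|-|Y|=2m-4t\geq t$ common elements. Finally, let $F\in\cF_1$ and $G\in\cF_2$, with corresponding sets $A$ and $B$. Proposition \ref{pair}(i) gives $|A\cup B|\leq2m-t$. Hence
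$$|F\cup G|\leq r+2m-t=2k-t,$$
and so $|F\cap G|\geq t$.

It remains to find two disjoint members of $\cF^s$. By Proposition \ref{pair}(ii) and Lemma \ref{cone}(b), the shift of $(X\cup Y)*\cA$ contains $[r]\cup(A_0+r)$. The family $\cF_1$ consists of the $k$-subsets of the members of $(X\cup Y)*\cA$. So Lemma \ref{cone}(a) gives
$$F_1=\big[\,|Y|+1,\,r\,\big]\cup(A_0+r)\in\cF_1^s.$$

Let $\cG$ be the family of all $(2m-2t)$-subsets of members of $X*\cB$, on the ground set $X\cup V$. By Proposition \ref{pair}(iii) and both parts of Lemma \ref{cone}, we have $B_0+|X|\in\cG^s$. Since $\cF_2=Y*\cG$, another application of Lemma \ref{cone}(b) gives
$$F_2=\big[\,|Y|\,\big]\cup(B_0+r)\in\cF_2^s.$$
By (S2), both $F_1$ and $F_2$ belong to $\cF^s$. They are disjoint because $A_0\cap B_0=\emptyset$.
\end{proof}

\begin{Example}
Let $\cF$ consist of the $36$ sets
$$\{2,3,\dots,10,i,j\}\qquad(11\leq i\leq16,\ 17\leq j\leq22),$$
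together with all $11$-subsets of $[22]$ that contain $1$ and meet each of these $36$ sets. This family is intersecting. It contains the family constructed above for $t=1$ and $k=11$, with $Y=\{1\}$, $X=[2,10]$, $L=[11,16]$ and $R=[17,22]$. Hence $\cF^s$ contains the complementary sets
$$\{2,3,\dots,10,15,16\}\quad\mbox{and}\quad\{1,11,12,13,14,17,18,\dots,22\}.$$
\end{Example}

\section{Families of Small Sets}

In this last section we show that there is no counterexample with $k\leq3$. We need the following classical fact (see \cite{F} or \cite{PR}): if $\cF$ is an intersecting $3$-uniform family and no set of two vertices meets all its members, then $|\cF|\leq10$.

\begin{Lemma}\label{eleven}
A shifted $3$-uniform family that is not intersecting has at least $11$ members contained in $[6]$.
\end{Lemma}

\begin{proof}
We write $abc$ for $\{a,b,c\}$. Take two disjoint members, and map their union onto $[6]$ by the increasing bijection. Since the family is shifted, it contains the two images, which are complementary in $[6]$. Let $F$ be the one that avoids $1$.

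If $F$ is one of $246$, $256$, $346$, $356$ and $456$, then the family contains $236$ and $145$. So in all cases it contains one of the pairs
$$(234,156),\quad(235,146),\quad(236,145),\quad(245,136),\quad(345,126).$$
The shifted families generated by these pairs have $10$, $9$, $8$, $8$ and $7$ members that contain $1$, and $1$, $2$, $3$, $3$ and $4$ members that avoid $1$, respectively. The total is $11$ in each case.
\end{proof}

\begin{Proposition}\label{three}
If $\cF$ is an intersecting $k$-uniform family on $[n]$ and $k\leq3$, then $\cF^s$ is intersecting.
\end{Proposition}

\begin{proof}
The case $k=1$ is trivial. An intersecting graph is a star or a triangle, and both are shifted after relabelling. So the case $k=2$ follows from (S3).

Let $k=3$, and suppose that $\cF^s$ is not intersecting. Then $n\geq6$, and $|\cF|\geq11$ by (S1) and Lemma \ref{eleven}. By the fact recalled above, we may assume that $\{1,2\}$ meets every member of $\cF$. Adding all triples that contain $\{1,2\}$ keeps $\cF$ intersecting, so by (S2) we may assume that they belong to $\cF$. By (S2) and (S3) they also belong to $\cF^s$.

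For $i=1,2$, let $G_i$ be the graph on $[3,n]$ whose edges are the pairs $e$ with $\{i\}\cup e\in\cF$. Every edge of $G_1$ meets every edge of $G_2$. By (S1), exactly $|G_1|+|G_2|$ members of $\cF^s$ do not contain $\{1,2\}$. Only four triples in $[6]$ contain $\{1,2\}$, so Lemma \ref{eleven} gives $|G_1|+|G_2|\geq7$. By symmetry we may assume $|G_1|\geq4$.

Suppose that $G_2$ has two disjoint edges. Then $G_1$ consists of the four edges joining them, and $G_2$ can have no further edge. This gives $|G_1|+|G_2|=6$, which is impossible. If $G_2$ is a triangle, then $G_1\subset G_2$, which is also impossible. Hence $G_2$ is a star, possibly empty. After relabelling, its edges are the pairs $\{3,w\}$ with $w\in W$, where $W$ is an initial segment of $[4,n]$. Then $\cF$ is contained in the $3$-uniform family
$$\big\{\{2,3,w\}:w\in W\big\}\ \cup\ \big\{F:\ 1\in F,\mbox{ and }F\cap\{2,3\}\neq\emptyset\mbox{ or }W\subset F\big\}.$$
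This family is shifted and intersecting. By (S2) and (S3) it contains $\cF^s$, a contradiction.
\end{proof}

\begin{Remark}
By Theorem \ref{main} and Proposition \ref{three}, the least $k$ for which symmetric shifting fails to preserve intersecting $k$-uniform families lies between $4$ and $11$. We do not know its value. Nor do we know whether the symmetric shift of an intersecting family can contain three pairwise disjoint sets.
\end{Remark}

\end{document}
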